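\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\opA}{\mathsf{A}}
\newcommand{\opL}{\mathsf{L}}
\newcommand{\Kb}{\bar K}
\newcommand{\ii}{\mathrm{i}}

\title{Higher-order propagation of chaos in $L^p$:\\ the optimal range and rate}
\author{Claude}
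\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expansion in powers of $N^{-1}$ of the $j$-particle marginal of $N$ diffusions with a bounded pairwise interaction $K$. Hess-Childs and Rowan bounded the remainder in a weighted $L^2$ norm for $j\le C^{-1}e^{-Ct^2}N^{2/3}$. We show that, for every $p\in[1,\infty)$, the remainder after $n$ terms is at most $(\Lambda(pj+n)/N)^n$ in weighted $L^p$ whenever $(p-1)j\le N/\Lambda$. Here $\Lambda=Ce^{C\|K\|_\infty^2t}$ and $C$ is universal. Smooth examples show that the range and the bound are optimal up to the constants in $\Lambda$. In particular, the $L^2$ estimate holds for all $j\le N$ at short times but can fail for $j=N$ at later times, and the series can diverge. The bounds hold on path space. For fixed $n$ and $p$ they extend to Lipschitz interactions and to singular interactions in $L^q$, $q>\max(d,2)$. For the latter we deduce that the $j$th cluster function is $O(N^{1-j})$.
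\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega$ be $\R^d$ or a flat torus $\T^d$. This paper concerns the particle system
\begin{equation}\label{eq.SDE}
dX_{a,N}=\frac1N\sum_{b=1}^NK(X_{a,N},X_{b,N})\,dt+\sqrt2\,dW_a,\qquad a\in[N]:=\{1,\dots,N\},
\end{equation}
driven by independent Brownian motions and started from independent points with a common density $f$. We write $f_{j,N}(t)$ for the joint density of $j$ of the particles. \emph{Propagation of chaos} is the convergence $f_{j,N}\to\rho^{\otimes j}$ as $N\to\infty$, where $\rho(t)$ is the density of the McKean--Vlasov process
\begin{equation}\label{eq.MV}
dX=K\rho(t,X)\,dt+\sqrt2\,dB,\qquad K\rho(t,x):=\int K(x,z)\rho(t,z)\,dz,\qquad \rho(0)=f.
\end{equation}
We ask how accurately $f_{j,N}$ can be described when $j$ grows with $N$. Errors are measured in the norms
\[
\|h\|_{L^p_\rho}:=\Big(\int\Big|\frac{h}{\rho^{\otimes j}}\Big|^p\rho^{\otimes j}\,dx\Big)^{1/p}.
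\]
For $h=f_{j,N}-\rho^{\otimes j}$, the case $p=1$ is total variation, $p=2$ corresponds to the chi-squared divergence, and general $p$ controls the R\'enyi divergence of order $p$.

Bounds on the relative entropy of the whole system \cite{BZ,JW,Lac18} give a marginal entropy of order $j/N$. Lacker \cite{Lac23} used the BBGKY hierarchy on path space to obtain the sharp order $j^2/N^2$, for all $j\le N$. For bounded $K$, Hess-Childs and Rowan \cite{HR} constructed corrections $f_j^k$ of every order, independent of $N$, with $f^0_j=\rho^{\otimes j}$. Writing
\[
\gamma^n_{j,N}:=f_{j,N}-\sum_{k=0}^{n-1}N^{-k}f^k_j,
\]
their main result \cite[Theorem 1.4]{HR} is
\begin{equation}\label{eq.HR}
\|\gamma^n_{j,N}(t)\|_{L^2_\rho}\le Ce^{Ct}\Big(\frac jN\Big)^n\qquad\text{for }j\le C^{-1}e^{-Ct^2}N^{2/3},
\end{equation}
where $C$ depends on $n$ and $\|K\|_\infty$. They point out that this range of $j$ is smaller than Lacker's, and they leave open whether the rate is attained at every order \cite[Remarks 1.7 and 1.9]{HR}. Expansions of this kind for quantum and jump dynamics appear in \cite{PP,PPS}.

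Later work has mostly enlarged the class of models. Wang \cite{Wang} proved a short-time chi-squared bound of order $e^{Cj}N^{-2}$ for $W^{-1,\infty}$ kernels, and noted that the behavior of this divergence as $j,N\to\infty$ together is unknown even for regular interactions. Zhang \cite{Zhang} bounded R\'enyi divergences by $j^3/N^2$, up to logarithms, for weakly interacting systems at equilibrium. Correlation estimates that are uniform in time were obtained under regularity or smallness conditions in \cite{BD,Xie}. Duerinckx and Jabin \cite{DJ} gave a shorter proof that the $j$th cluster function is $O(N^{1-j})$ for bounded kernels. For a class of square-integrable kernels they obtained $O(N^{-j/2})$ at short times.

Here we determine, up to constants, the range of $j$ in which \eqref{eq.HR} holds. We do so in every $L^p_\rho$, with the optimal dependence on $p$ and $n$. For $p=2$ the range is $j\le C^{-1}e^{-Ct}N$, and the estimate is false in general on the whole range $j\le N$.

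\subsection{Statement of main results}

For bounded $K$, the corrections of \cite[Proposition 1.2 and Theorem 1.3]{HR} have the form
\begin{equation}\label{eq.cluster}
f^n_j=\sum_{\pi}\ \sum_{\substack{(n_P)_{P\in\pi}\\ \sum n_P=n}}\ \prod_{P\in\pi}g^{n_P}_{|P|}(x^P),\qquad g^0_1=\rho,\qquad g^n_j=0\ \text{ for }j>n+1.
\end{equation}
Here $\pi$ runs over the partitions of $[j]$, $x^P=(x_a)_{a\in P}$, and the $g^n_j$ solve a triangular system of parabolic equations. We construct the $f^n_j$ differently below and show that the two constructions agree.

\begin{theorem}\label{thm.main}
There is a universal constant $C$ with the following property. Let $K$ be measurable with $|K|\le M$, let $f$ be any probability density, let $t>0$, and set $\Lambda:=Ce^{CM^2t}$. For all $p\in[1,\infty)$, $n\ge1$ and $1\le j\le N$ such that
\begin{equation}\label{eq.range}
(p-1)\,j\le N/\Lambda,
\end{equation}
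we have
\begin{equation}\label{eq.main}
\|\gamma^n_{j,N}(t)\|_{L^p_\rho}\le\Big(\Lambda\,\frac{pj+n}{N}\Big)^n.
\end{equation}
If $p^2M^2t\le 1/C$, then \eqref{eq.main} holds for all $1\le j\le N$.
\end{theorem}

The next result shows that each feature of \eqref{eq.range} and \eqref{eq.main} is needed.

\begin{theorem}\label{thm.optimal}
Let $\T=\R/2\pi\mathbb Z$. In parts 1 and 2 take $\Omega=\T$, $K(x,y)=4\sin(y-x)$ and $f$ uniform. Fix $t>0$, $p\in[1,\infty)$ and $n\ge1$, and set $\sigma:=2(e^{2t}-1)$.
\begin{enumerate}
\item If $N\to\infty$ and $j/N\to\alpha$ with $(p-1)\alpha\sigma>1$, then $\|\gamma^n_{j,N}(t)\|_{L^p_\rho}\to\infty$.
\item The limit $\lim_{N\to\infty}N^n\|\gamma^n_{j,N}(t)\|_{L^p_\rho}=\|f^n_j(t)\|_{L^p_\rho}$ is positive for every $j\ge2n$. It is at least $(\sigma pj/10)^n$ for all sufficiently large $j$.
\item There are smooth $K$ and $f$ on $\T^2$ for which $\limsup_{n\to\infty}n^{-1}\|f^n_1(1)\|_{L^1}^{1/n}>0$.
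\end{enumerate}
\end{theorem}

\begin{remark}
For $p=2$, Theorem~\ref{thm.main} gives \eqref{eq.HR} for $j\le C^{-1}e^{-CM^2t}N$, a range which does not depend on $n$. In the example of Theorem~\ref{thm.optimal}, the chi-squared divergence of the full system tends to infinity once $t>\frac12\log\frac32$, although its relative entropy stays bounded. For $p=1$ the condition \eqref{eq.range} is empty. A condition of the form $(p-1)j\lesssim N$ also arises in the stationary Gaussian example of \cite{Zhang}.
\end{remark}

\begin{remark}
By part 3 of Theorem~\ref{thm.optimal}, the series $\sum_kN^{-k}f^k_j$ may diverge for every $N$. A suitable truncation is nevertheless exponentially accurate. If $pj\le N/(2e\Lambda)$ and $n=\lfloor N/(2e\Lambda)\rfloor$, then the right side of \eqref{eq.main} is at most $e^{-n}$.
\end{remark}

For fixed $n$ and $p$, boundedness of $K$ can be replaced by an integrability condition. Let
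\[
\Kb_t(x,y):=2^{-1/2}\big(K(x,y)-K\rho(t,x)\big).
\]

\begin{assumption}\label{ass}
Equation \eqref{eq.MV} has a weak solution $X$ on $[0,T]$, and the function $\kappa(t)^2:=\sup_x\E|\Kb_t(x,X(t))|^2$ is integrable on $[0,T]$. For every $\eta>0$ there is $\tau>0$ such that
\[
\E\exp\Big(\frac1\eta\int_I|\Kb_t(y(t),X(t))|^2\,dt\Big)\le2
\]
for every interval $I\subseteq[0,T]$ of length at most $\tau$, whenever $y$ is a deterministic continuous path or $y=X$.
\end{assumption}

Under this assumption, $f_{j,N}$ refers to the weak solution of \eqref{eq.SDE} given by Girsanov's formula \eqref{eq.girsanov}.

\begin{theorem}\label{thm.unbounded}
Under Assumption~\ref{ass} there are functions $f^k_j$, independent of $N$, and a constant $\Lambda$ such that, for all $p\in[1,\infty)$, $n\ge1$, $t\le T$ and $1\le j\le N$ satisfying \eqref{eq.range},
\[
\|\gamma^n_{j,N}(t)\|_{L^p_\rho}\le C_{n,p}\,(j/N)^n,
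\]
with $C_{n,p}$ independent of $t$, $j$ and $N$. The assumption holds for every $T$ in each of the following cases:
\begin{enumerate}
\item[(a)] $f$ is bounded and $|K(x,y)|\le h(x-y)$, where $h:\Omega\to[0,\infty)$ belongs to $L^q+L^\infty$ for some $q>\max(d,2)$;
\item[(b)] $K$ is Lipschitz on $\R^{2d}$ and $\int e^{c|x|^2}f\,dx<\infty$ for some $c>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor.cluster}
In case (a), the cluster functions $g_{j,N}:=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{P\in\pi}f_{|P|,N}(x^P)$ satisfy $\|g_{j,N}(t)\|_{L^1}\le C_{j,T}N^{1-j}$ for $t\le T$ and $N\ge j$.
\end{corollary}

\begin{remark}
We do not identify the exact critical value of $j/N$ for a given kernel, nor the best constant in the exponent of $\Lambda$. Case (a) includes singularities $|x-y|^{-s}$ with $s<\min(1,d/2)$, but not critical kernels such as the Biot--Savart law. The exponent in Corollary~\ref{cor.cluster} is the one left open in \cite{DJ}, but that paper allows stronger singularities than we do.
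\end{remark}

\subsection{Overview of the argument}

\subsubsection{The hierarchy on path space}

As in \cite{Lac23}, we work with trajectories. The density $F_j$ of the law of $j$ trajectories, relative to independent McKean--Vlasov processes, is a martingale. The BBGKY hierarchy takes the form
\[
dF=(\opA F+N^{-1}\opL F)\cdot dB,
\]
with operators $\opA$ and $\opL$ that do not depend on $N$. The corrections solve $dF^n=(\opA F^n+\opL F^{n-1})\cdot dB$, and the remainders solve the same system with $\opL$ replaced by $N^{-1}\opL$. One stability estimate therefore controls both.

\subsubsection{$L^p$ hierarchy estimates}

The exponent $2/3$ in \eqref{eq.HR} comes from bounding a sum of $j$ centered interactions by $Cj$. We recover the cancellation in this sum at the price of the increment $\|F_{j+1}\|_2^2-\|F_j\|_2^2$, which already appears in the hierarchy. This is an analogue of the number operator estimates for bosons \cite{RS}. It rests on the orthogonal decomposition that also underlies the correlation errors of \cite{PPS} and the linear correlations of \cite{DJ}.

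To reach $L^p$, we measure the $j$ observed particles in $L^p$ and the $\ell$ further particles produced by the hierarchy in $L^2$. The estimates then depend only on the effective number of particles $m=pj+\ell$.

\subsubsection{Closing the hierarchy}

We stop the hierarchy at $m\approx N/\Lambda$, where it is enough to know that $F$ has norm at most $2$. We express the logarithm of this norm through entropies of a tilted measure. We then run the Gr\"onwall argument of \cite{JW,Lac18} under that measure, conditionally on the observed particles. The conditioning is what gives the range $pj\lesssim N$ rather than $p^2j\lesssim N$.

\subsubsection{Organization of the argument}

Section~\ref{s.path} constructs the expansion on path space. Section~\ref{s.hierarchy} proves Theorem~\ref{thm.main}, using an a priori bound whose proof is postponed to Section~\ref{s.apriori}. Theorem~\ref{thm.optimal} is proved in Section~\ref{s.optimal}. Theorem~\ref{thm.unbounded} and its corollary are proved in Section~\ref{s.extend}.

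\section{Perturbation theory on path space}\label{s.path}

In this section we use only Assumption~\ref{ass}. It holds for bounded $K$, since \eqref{eq.MV} is then well posed \cite{Lac18}. If $|\Kb|\le1$, one may take $\tau=\eta\log2$.

Let $X_1,X_2,\dots$ be independent copies of $X$ on $[0,T]$, driven by Brownian motions $B_1,B_2,\dots$. We write $\P$ for their joint law, $(\F_t)$ for their filtration and $\|\cdot\|_p$ for the norm of $L^p(\P)$. The operator $\E_b$ integrates out the path $X_b$, and $D_b:=1-\E_b$. Set $\Kb_{ab}(t):=\Kb_t(X_a(t),X_b(t))$, so that $\E_b\Kb_{ab}=0$ for $a\ne b$.

\subsection{The BBGKY hierarchy}

We use the following case of \cite[Theorem 6.21]{LT}. There is a universal $C_*\ge1$ such that independent centered vectors $\xi_1,\dots,\xi_r$ in a separable Hilbert space satisfy
\begin{equation}\label{eq.hilbert}
\max_b\E e^{|\xi_b|^2/\eta}\le2\quad\Longrightarrow\quad\E\exp\Big(\frac{|\xi_1+\dots+\xi_r|^2}{C_*\eta r}\Big)\le2.
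\end{equation}
In particular, the sum then has $L^s$ norm at most $C\sqrt{\eta sr}$ for $s\ge2$. From now on, $\tau$ is the time given by Assumption~\ref{ass} for $\eta=1/(36C_*)$. For $|I|\le\tau$ and a nonempty set $S\not\ni a$, applying \eqref{eq.hilbert} in $L^2(I;\R^d)$ gives
\begin{equation}\label{eq.conc}
\E\Big[\exp\Big(\frac{36}{|S|}\int_I\Big|\sum_{b\in S}\Kb_{ab}\Big|^2\Big)\,\Big|\,(X_b)_{b\notin S}\Big]\le2,\qquad
\E\exp\Big(36\int_I|\Kb_{aa}|^2\Big)\le2.
\end{equation}
Let $v_a:=\frac1N\sum_{b=1}^N\Kb_{ab}$. By Jensen's inequality, for $\theta>0$,
\begin{equation}\label{eq.novikov}
\E\exp\Big(\theta\sum_{a=1}^N\int_I|v_a|^2\Big)\le\E\exp\Big(\frac{2\theta}N\int_I|\Kb_{11}|^2+\frac{2\theta}N\int_I\Big|\sum_{b=2}^N\Kb_{1b}\Big|^2\Big).
\end{equation}
By Cauchy--Schwarz and \eqref{eq.conc}, this is at most $2$ for $\theta\le9$. Thus Novikov's condition holds on intervals of length $\tau$, and
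\begin{equation}\label{eq.girsanov}
F_N:=e^{\Phi_{[N]}},\qquad\text{where}\quad\Phi_S(t):=\sum_{a\in S}\Big(\int_0^tv_a\cdot dB_a-\frac12\int_0^t|v_a|^2\Big),
\end{equation}
is a martingale. Under $F_N(T)\P$, the paths $X_1,\dots,X_N$ solve \eqref{eq.SDE}. Hence $F_j:=\E_{j+1}\cdots\E_NF_N$ is the relative density of the law of $j$ trajectories, and
\[
\frac{f_{j,N}}{\rho^{\otimes j}}\big(t,X_1(t),\dots,X_j(t)\big)=\E\big[F_j(t)\,\big|\,X_1(t),\dots,X_j(t)\big].
\]

\begin{definition}
A \emph{family} is a finite or infinite sequence $G=(G_J)_{J\ge0}$ of adapted processes such that $G_J$ is a symmetric function of $X_1,\dots,X_J$ and $\E_{J+1}G_{J+1}=G_J$. For $a\le J$ we set
\[
(\opA G)_{J,a}:=\E_{J+1}\big[\Kb_{a,J+1}G_{J+1}\big],\qquad(\opL G)_{J,a}:=\sum_{b=1}^J\Kb_{ab}G_J-J(\opA G)_{J,a}.
\]
For such an array $\phi=(\phi_{J,a})$, we write $\int\phi\cdot dB$ for the sequence with entries $\sum_{a\le J}\int\phi_{J,a}\cdot dB_a$.
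\end{definition}

If $\psi$ is progressively measurable and $\E(\int_0^T|\psi|^2)^{1/2}<\infty$, then
\begin{equation}\label{eq.fubini}
\E_b\int\psi\cdot dB_a=\mathbf 1_{b\ne a}\int\E_b\psi\cdot dB_a.
\end{equation}
This is clear for simple $\psi$ and extends by the Burkholder--Davis--Gundy (BDG) inequality. It applies to $dF_N=\sum_aF_Nv_a\cdot dB_a$, because $F_N(T)\in L^p$ for some $p>1$. The latter is immediate for bounded $K$. In general it follows from Proposition~\ref{prop.apriori}, whose proof does not use the hierarchy. Integrating out $X_{J+1},\dots,X_N$ and using symmetry, we get
\begin{equation}\label{eq.bbgky}
F_J(t)=1+\Big(\int_0^t(\opA F+N^{-1}\opL F)\cdot dB\Big)_J,\qquad J<N.
\end{equation}

\subsection{Existence of the corrections}

Every family has a Hoeffding decomposition $G_J=\sum_{S\subseteq[J]}h_{|S|}((X_a)_{a\in S})$, where $h_s=D_1\cdots D_sG_s$. We say that $G$ has \emph{degree at most $r$} if $h_s=0$ for $s>r$. Equivalently, each $G_J$ is a sum of functions of at most $r$ paths. Such a family is determined by $G_r$, and for $p\ge2$ and $J\ge1$,
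\begin{equation}\label{eq.degree}
\|G_J\|_p\le C_{r,p}J^{r/2}\|G_r\|_p.
\end{equation}
To see this, apply Burkholder's inequality $\|\sum d_i\|_p^2\le C_p\sum\|d_i\|_p^2$ to the largest index of $S$, then to the next largest, and so on.

\begin{proposition}\label{prop.existence}
Let $F^0:=1$. For $n\ge1$ there is a family $F^n$ of degree at most $2n$, consisting of martingales that lie in every $L^p$, $p<\infty$, such that
\begin{equation}\label{eq.Fn}
F^n(t)=\int_0^t(\opA F^n+\opL F^{n-1})\cdot dB.
\end{equation}
It is the limit in every $L^p$ of the Picard iterates started from $0$, and $\|F^n_J(T)\|_p\le C_{n,p}J^n$.
\end{proposition}

\begin{proof}
For a family $G$ and $a\le J$, we have $\E_{J+1}(\opA G)_{J+1,a}=(\opA G)_{J,a}$. Therefore
\[
\E_{J+1}(\opL G)_{J+1,a}=\sum_{b\le J}\Kb_{ab}G_J+(\opA G)_{J,a}-(J+1)(\opA G)_{J,a}=(\opL G)_{J,a}.
\]
By \eqref{eq.fubini}, $\int\opA G\cdot dB$ and $\int\opL G\cdot dB$ are families. A summand of $G_{J+1}$ contributes to $(\opA G)_{J,a}$ only if it involves $X_{J+1}$. Its contribution loses that path and gains at most $X_a$. So the first integral does not raise the degree, and the second raises it by at most two.

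We argue by induction on $n$. The term $\int\opL F^{n-1}\cdot dB$ lies in every $L^p$, by Assumption~\ref{ass} and the inequalities of H\"older, Doob and BDG. For $p\ge2$, Cauchy--Schwarz gives $\|(\opA G)_{J,a}\|_p\le\kappa\|G_{J+1}\|_p$. If $G$ has degree at most $2n$, then BDG and \eqref{eq.degree} yield
\[
\Big\|\Big(\int_0^t\opA G\cdot dB\Big)_{2n}\Big\|_p^2\le C_{n,p}\int_0^t\kappa(s)^2\|G_{2n}(s)\|_p^2\,ds.
\]
Hence the Picard iteration converges. The last claim is \eqref{eq.degree}.
\end{proof}

Define $\Gamma^n:=F-\sum_{k<n}N^{-k}F^k$, so that $\Gamma^0=F$. Since $\opA F^0=0$, equations \eqref{eq.bbgky} and \eqref{eq.Fn} give, for $n\ge1$ and $J<N$,
\begin{equation}\label{eq.Gamma}
\Gamma^n_J(t)=\Big(\int_0^t(\opA\Gamma^n+N^{-1}\opL\Gamma^{n-1})\cdot dB\Big)_J.
\end{equation}
We define $f^k_j(t)/\rho(t)^{\otimes j}$ to be the conditional expectation of $F^k_j(t)$ given $X_1(t),\dots,X_j(t)$. Then
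\begin{equation}\label{eq.project}
\|f^k_j(t)\|_{L^p_\rho}\le\|F^k_j(t)\|_p,\qquad\|\gamma^n_{j,N}(t)\|_{L^p_\rho}\le\|\Gamma^n_j(t)\|_p.
\end{equation}
For bounded $K$, we show next that these $f^k_j$ give an asymptotic expansion of $f_{j,N}$ in $L^1$. By \eqref{eq.HR}, so do the functions \eqref{eq.cluster}. The coefficients of an asymptotic expansion are unique, so the two definitions agree.

\section{Hierarchy bounds}\label{s.hierarchy}

Suppose now that $|K|\le M$. The change of variables $(t,x)\mapsto(2M^2t,\sqrt2Mx)$ reduces us to $M=2^{-1/2}$, changing only the size of the torus. We may thus assume $|\Kb|\le1$. Then $\tau$, and all constants denoted $C$, $C_0$ or $c$ in this section, are universal.

\begin{definition}
Fix $j\ge1$, and let $\E'$ integrate out all $X_b$ with $b>j$. We set
\[
\|\phi\|_{p,2}:=\big\|(\E'|\phi|^2)^{1/2}\big\|_p.
\]
For a family $G$, an integer $n\ge0$ and $R\in(0,\infty]$, we set
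\[
[G]_{n,R}:=\sup\Big\{\frac{\|G_{j+\ell}\|_{p,2}}{(pj+\ell+n)^n}\ :\ p\ge2,\ \ell\ge0,\ pj+\ell\le R\Big\},
\]
with $\sup\emptyset=0$. We abbreviate $m:=pj+\ell$.
\end{definition}

The hierarchy will be closed with the following bound, which is proved in Section~\ref{s.apriori}. Its first two parts need only Assumption~\ref{ass}.

\begin{proposition}\label{prop.apriori}
Let $\Lambda_0:=2^{\lceil T/\tau\rceil}$, $t\le T$ and $1\le j\le N$.
\begin{enumerate}
\item If $p\ge2$ and $pj+\ell\le N/(64\Lambda_0^2)$, then $\|F_{j+\ell}(t)\|_{p,2}\le2$.
\item If $p\ge1$ and $(p-1)j\le N/(256\Lambda_0^2)$, then $\|F_j(t)\|_p\le2$.
\item If $|\Kb|\le1$, $p\ge1$ and $p^2T\le c$, then $\|F_j(t)\|_p\le2$.
\end{enumerate}
\end{proposition}

\subsection{The energy estimate}

\begin{lemma}\label{lem.ito}
Let $p\ge2$ and $Y(t)=\sum_{a\le j+\ell}\int_0^t\phi_a\cdot dB_a$, where the $\phi_a$ depend on $X_1,\dots,X_{j+\ell}$ and are bounded in every $L^q$, $q<\infty$. Then
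\[
\|Y(t)\|_{p,2}^2\le m\int_0^t\max_a\|\phi_a(s)\|_{p,2}^2\,ds.
\]
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{eq.fubini}, the process $u:=\E'Y^2$ satisfies
\[
du=2\sum_{a\le j}\E'[Y\phi_a]\cdot dB_a+\sum_{a\le j+\ell}\E'|\phi_a|^2\,dt.
\]
Since $|\E'[Y\phi_a]|^2\le u\,\E'|\phi_a|^2$, a second use of It\^o's formula gives, for $\varepsilon>0$,
\[
\frac d{dt}\E(\varepsilon+u)^{p/2}\le\frac p2\,\E\Big[(\varepsilon+u)^{p/2-1}\Big((p-1)\sum_{a\le j}\E'|\phi_a|^2+\sum_{a>j}\E'|\phi_a|^2\Big)\Big].
\]
By H\"older's inequality, $\frac d{dt}\|\varepsilon+u\|_{p/2}\le m\max_a\|\phi_a\|_{p,2}^2$. Integrate and let $\varepsilon\to0$.
\end{proof}

The next lemma contains the cancellation in the sum over $b$. We prove it in Subsection~\ref{ss.operators}.

\begin{lemma}\label{lem.operators}
Let $G$ be a family, $J=j+\ell$ and $a\le J$. Set $u_\ell:=\E'G_{j+\ell}^2$ and $\delta_\ell:=u_{\ell+1}-u_\ell$. For every integer $r\ge1$,
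\begin{equation}\label{eq.A}
\E'|(\opA G)_{J,a}|^2\le\delta_\ell\le u_{\ell+r}/r.
\end{equation}
Moreover, there is a function $V\ge0$ of $X_1,\dots,X_j$, with $\|V\|_{s/2}\le Csj$ for all $s\ge2$, such that
\begin{equation}\label{eq.L}
\E'|(\opL G)_{J,a}|^2\le C\big((V+\ell+1)u_\ell+J^2\delta_\ell\big).
\end{equation}
\end{lemma}

\begin{proposition}\label{prop.energy}
There is a universal $C_0$ such that, if $G(t)=\int_0^t(\opA G'+\opL G'')\cdot dB$, then for all $n\ge1$ and $R\in(0,\infty]$,
\[
[G(t)]_{n,R}^2\le C_0n\int_0^t\Big([G'(s)]_{n,3R}^2+[G''(s)]_{n-1,3R}^2\Big)ds.
\]
Here the families need only be defined for $J\le3R$, and are assumed bounded in every $L^q$, $q<\infty$.
\end{proposition}

\begin{proof}
Fix $p\ge2$ and $\ell$ with $m\le R$, and let $J=j+\ell$. Choose
\[
r:=\lceil m/n\rceil,\qquad q:=p(1+1/n),\qquad s:=p(n+1),
\]
so that $1/p=1/q+1/s$. Both $pj+\ell+r$ and $qj+\ell$ are at most $m':=m+m/n+1$. We have $m'\le3R$ and $m'+n=(1+1/n)(m+n)$. So for any family $\tilde G$ and $k\in\{n-1,n\}$,
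\begin{equation}\label{eq.shift}
\max\big(\|\tilde G_{J+r}\|_{p,2},\|\tilde G_J\|_{q,2}\big)\le e\,(m+n)^k[\tilde G]_{k,3R}.
\end{equation}
By \eqref{eq.A} and \eqref{eq.shift},
\[
m\|(\opA G')_{J,a}\|_{p,2}^2\le n\|G'_{J+r}\|_{p,2}^2\le e^2n(m+n)^{2n}[G']_{n,3R}^2.
\]
For $G''$, H\"older's inequality gives $\|Vu_\ell\|_{p/2}\le\|V\|_{s/2}\|G''_J\|_{q,2}^2\le Cnm\|G''_J\|_{q,2}^2$. Since $\ell+1\le m$ and $J\le m$, it follows from \eqref{eq.A}, \eqref{eq.L} and \eqref{eq.shift} that
\[
m\|(\opL G'')_{J,a}\|_{p,2}^2\le Cnm^2\big(\|G''_J\|_{q,2}^2+\|G''_{J+r}\|_{p,2}^2\big)\le Cn(m+n)^{2n}[G'']_{n-1,3R}^2.
\]
Lemma~\ref{lem.ito} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

We prove a stronger statement on path space, with no restriction on $j$. It shows that the only obstruction to \eqref{eq.main} is the size of $F_j$ itself.

\begin{proposition}\label{prop.path}
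For all $p\in[1,\infty)$, $n\ge1$ and $1\le j\le N$,
\[
\|\Gamma^n_j(T)\|_p\le\|F_j(T)\|_p\Big(Ce^{CT}\,\frac{pj+n}N\Big)^n.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the corrections.} We claim that
\begin{equation}\label{eq.Fn-bound}
[F^n(t)]_{n,\infty}\le e^{C_0nt}.
\end{equation}
This is clear for $n=0$. Suppose it holds for $n-1$, and that one Picard iterate for \eqref{eq.Fn} satisfies it. By Proposition~\ref{prop.energy}, the squared norm of the next iterate is at most $2C_0n\int_0^te^{2C_0ns}ds\le e^{2C_0nt}$. So all iterates satisfy \eqref{eq.Fn-bound}, and so does their limit.

\emph{Step 2: large $m$.} Let $R:=N/\max(192\Lambda_0^2,2e^{C_0T})$. For $p\ge2$, $m>R$ and $t\le T$, Step 1 gives
\begin{equation}\label{eq.large-m}
\sum_{k<n}N^{-k}\|F^k_{j+\ell}(t)\|_{p,2}\le\sum_{k<n}2^{-k}\Big(\frac{m+n}R\Big)^k\le2\Big(\frac{m+n}R\Big)^n.
\end{equation}
By Proposition~\ref{prop.apriori}, $\|F_{j+\ell}(t)\|_{p,2}\le2$ when $m\le3R$. Hence
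\[
[\Gamma^n(t)]_{n,3R}\le\max\big([\Gamma^n(t)]_{n,R},\,4R^{-n}\big).
\]

\emph{Step 3: small $m$.} Set $\Theta_n(t):=\frac1{16}R^{2n}[\Gamma^n(t)]_{n,3R}^2$. This function is bounded on $[0,T]$, and $\Theta_0\le1$. Since $3R\le N$, we may apply Proposition~\ref{prop.energy} to \eqref{eq.Gamma}. With Step 2, this gives
\[
\Theta_n(t)\le1+C_0n\int_0^t\big(\Theta_n(s)+\Theta_{n-1}(s)\big)\,ds.
\]
By induction on $n$ and Gr\"onwall's inequality, $\Theta_n(t)\le e^{2C_0nt}$.

Finally let $p\ge1$ and $\bar p:=\max(p,2)\le2p$. If $\bar pj\le R$, then Step 3 with $\ell=0$ gives
\[
\|\Gamma^n_j(T)\|_p\le4\Big(e^{C_0T}\frac{\bar pj+n}R\Big)^n.
\]
If $\bar pj>R$, then \eqref{eq.large-m} gives $\|\Gamma^n_j(T)\|_p\le\|F_j(T)\|_p+2((\bar pj+n)/R)^n$. Both bounds imply the claim, because $\|F_j(T)\|_p\ge1$ and $N/R\le Ce^{CT}$.
\end{proof}

Theorem~\ref{thm.main} follows from Proposition~\ref{prop.path}, parts 2 and 3 of Proposition~\ref{prop.apriori}, and \eqref{eq.project}, after undoing the change of variables.

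\subsection{Proof of the bounds on $\opA$ and $\opL$}\label{ss.operators}

\begin{proof}[Proof of Lemma~\ref{lem.operators}]
By orthogonality and symmetry, $\delta_\ell=\E'|D_bG_{J+1}|^2$ for every $b$ with $j<b\le J+1$. For $j<b\le J$ we have $\E_{J+1}D_bG_{J+1}=D_bG_J$, so Jensen's inequality gives
\begin{equation}\label{eq.increment}
\E'|D_bG_J|^2=\delta_{\ell-1}\le\delta_\ell.
\end{equation}
Thus $\delta_\ell$ is nondecreasing in $\ell$, and $r\delta_\ell\le u_{\ell+r}$. Since $\Kb_{a,J+1}$ is centered in $X_{J+1}$, we have $(\opA G)_{J,a}=\E_{J+1}[\Kb_{a,J+1}D_{J+1}G_{J+1}]$. Cauchy--Schwarz now gives \eqref{eq.A}.

For \eqref{eq.L}, it remains to estimate $\sum_{b\le J}\Kb_{ab}G_J$. We write $G$ for $G_J$ and split the sum as $(\Kb_{aa}+Z+Z')G$, where
\[
Z:=\sum_{b\le j,\ b\ne a}\Kb_{ab},\qquad Z':=\sum_{j<b\le J,\ b\ne a}\Kb_{ab}.
\]
The first term satisfies $\E'|\Kb_{aa}G|^2\le u_\ell$.

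For the second term let $V:=\E'|Z|^2$. Applying \eqref{eq.hilbert} conditionally on $X_a$ gives $\|V\|_{s/2}\le\|Z\|_s^2\le Csj$. If $a\le j$, then $\E'|ZG|^2=Vu_\ell$. If $a>j$, write $G=\E_aG+D_aG$. Among the paths integrated by $\E'$, the sum $Z$ involves only $X_a$, and $\E_aG$ does not involve $X_a$. Using $|Z|\le j$ and \eqref{eq.increment}, we get
\[
\E'|ZG|^2\le2Vu_\ell+2j^2\delta_\ell.
\]

For the third term, write $Z'G=\sum_b\Kb_{ab}D_bG+\sum_b\Kb_{ab}\E_bG$. By \eqref{eq.increment}, the first sum has $\E'|\cdot|^2\le\ell^2\delta_\ell$. Expand the square of the second sum. The diagonal terms contribute at most $\ell u_\ell$. For $b\ne c$,
\[
\E'\big[(\Kb_{ab}\cdot\Kb_{ac})\,\E_bG\,\E_cG\big]=\E'\big[(\Kb_{ab}\cdot\Kb_{ac})\,(D_c\E_bG)\,(D_b\E_cG)\big].
\]
Indeed, if $\E_cG$ is replaced by $\E_b\E_cG$, the only factor depending on $X_b$ is the centered variable $\Kb_{ab}$, so the expectation vanishes. The same argument then applies with $b$ and $c$ exchanged. By Cauchy--Schwarz and \eqref{eq.increment}, the right side is at most $\delta_\ell$ in absolute value. Hence $\E'|Z'G|^2\le2\ell u_\ell+4\ell^2\delta_\ell$. Adding the three estimates and the bound \eqref{eq.A} for $J(\opA G)_{J,a}$ proves \eqref{eq.L}.
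\end{proof}

\section{Proof of the a priori bound}\label{s.apriori}

We return to Assumption~\ref{ass}. Since $\Lambda_0$ increases with $T$, it suffices to prove Proposition~\ref{prop.apriori} at $t=T$. Processes written without a time argument are evaluated at $T$.

\subsection{Entropy of a tilted measure}

Let $\nu$ be a probability measure on $N$ paths with a bounded density relative to $\P$. For a $\sigma$-field $\G$, let $H(\G)$ be the relative entropy of $\nu$ with respect to $\P$ on $\G$. We use the conditional Donsker--Varadhan inequality: if $\G\subseteq\G'$ and $\xi$ is $\G'$-measurable and $\nu$-integrable, then
\begin{equation}\label{eq.DV}
\E[e^\xi\mid\G]\le e^c\quad\Longrightarrow\quad\E^\nu\xi\le H(\G')-H(\G)+c.
\end{equation}
Let $\G_j$ be generated by the entire paths $X_1,\dots,X_j$, and let $H_j:=H(\G_j)$. For fixed $0\le j\le N$, set $U:=[N]\setminus[j]$ and
\[
Q(t):=H(\G_j\vee\F_t)-H_j,\qquad\tilde Q:=Q(T)-\E^\nu\Phi_U,\qquad\beta(t):=N\max_a\E^\nu\int_0^t|v_a|^2.
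\]
Note that $Q(T)=H_N-H_j$. The $B_a$ with $a\in U$ remain Brownian motions in the filtration $\G_j\vee\F_t$, so their stochastic exponentials are supermartingales in it. Applying \eqref{eq.DV} to $\Phi_U(t)-\Phi_U(s)$ shows that $Q(t)-\E^\nu\Phi_U(t)$ is nondecreasing. It equals $Q(0)\ge0$ at time zero, so
\begin{equation}\label{eq.monotone}
0\le Q(t)-\E^\nu\Phi_U(t)\le\tilde Q.
\end{equation}
For $S\subseteq U$ and $\theta>0$, apply \eqref{eq.DV} to the stochastic exponential of $\theta^{-1}\sum_{a\in S}\int v_a\cdot dB_a$. This gives
\begin{equation}\label{eq.PhiS}
\E^\nu\Phi_S(t)\le\theta Q(t)+\frac{|S|}{2\theta N}\beta(t).
\end{equation}
Next apply \eqref{eq.DV}, with $\G$ trivial, to the stochastic exponential of $\theta^{-1}\sum_{a\le j}\int v_a\cdot dB_a+\sum_{a\in U}\int v_a\cdot dB_a$. Since $H_N-\E^\nu\Phi_U=H_j+\tilde Q$, this gives
\begin{equation}\label{eq.Phij}
\E^\nu\Phi_{[j]}\le\theta(H_j+\tilde Q)+\frac j{2\theta N}\beta(T).
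\end{equation}

\begin{lemma}\label{lem.entropy}
Both $Q(T)$ and $\beta(T)$ are at most $\Lambda_0\big(1+2\tilde Q+\frac jNH_j\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq.monotone} and \eqref{eq.PhiS} with $S=U$ and $\theta=\frac12$,
\begin{equation}\label{eq.Qbeta}
Q(t)\le2\tilde Q+2\beta(t).
\end{equation}
Let $I=[s,t]$ have length at most $\tau$. Split $Nv_a$ into $\Kb_{aa}$, the sum over $b\in[j]\setminus\{a\}$, and the sum over $b\in U\setminus\{a\}$. To each part we apply \eqref{eq.conc} and \eqref{eq.DV} with $\G'=\G_j\vee\F_t$. We take $\G$ trivial for the first two parts and $\G=\G_j$ for the third. The result is
\[
N\E^\nu\int_I|v_a|^2\le\frac3{36N}\Big((1+j)\big(1+H_j+Q(t)\big)+N\big(1+Q(t)\big)\Big)\le\frac14\Big(1+Q(t)+\frac jNH_j\Big),
\]
where we used $H_0=0$ in the case $j=0$. Write $\Sigma:=1+2\tilde Q+\frac jNH_j$. With \eqref{eq.Qbeta}, we obtain $\beta(t)\le\beta(s)+\frac12\beta(t)+\frac14\Sigma$, that is, $\beta(t)\le2\beta(s)+\frac12\Sigma$. Iterating over $\lceil T/\tau\rceil$ intervals gives $2\beta(T)\le(\Lambda_0-1)\Sigma$. The bound on $Q(T)$ follows from \eqref{eq.Qbeta}.
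\end{proof}

\subsection{Proof of Proposition~\ref{prop.apriori}}

Suppose either that $p\ge2$, or that $p>1$ and $\ell=0$. Let $J=j+\ell$. For $\lambda>0$ put $\hat F_N:=\min(F_N,\lambda)$, $\hat F_J:=\E[\hat F_N\mid\G_J]$ and $u:=\E'\hat F_J^2$. By monotone convergence it suffices to bound $\|\hat F_J\|_{p,2}$ uniformly in $\lambda$. We choose
\[
\frac{d\nu}{d\P}:=\frac{u^{p/2}}{\E u^{p/2}}\cdot\frac{\hat F_J^2}u\cdot\frac{\hat F_N}{\hat F_J},
\]
which is bounded. The three factors are the density on $\G_j$, the conditional density on $\G_J$ given $\G_j$, and the conditional density given $\G_J$. The $\nu$-expectations of their logarithms are $H_j$, $H_J-H_j$ and $H_N-H_J$. Combining these three identities and using $\hat F_N\le F_N$, we find
\begin{equation}\label{eq.variational}
\log\|\hat F_J\|_{p,2}\le\E^\nu\Phi_{[N]}-\frac1pH_j-\frac12(H_J-H_j)-(H_N-H_J).
\end{equation}

\emph{Part 1.} Let $S:=[J]\setminus[j]$. By definition, $\E^\nu\Phi_U=H_N-H_j-\tilde Q$. By \eqref{eq.DV} with $\G=\G_J$, also $\E^\nu\Phi_U\le\E^\nu\Phi_S+H_N-H_J$. Inserting the average of these two relations in \eqref{eq.variational} gives
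\[
\log\|\hat F_J\|_{p,2}\le\E^\nu\Phi_{[j]}+\frac12\E^\nu\Phi_S-\frac1pH_j-\frac12\tilde Q.
\]
Let $Y:=1+\tilde Q+H_j/p$, so that $H_j+\tilde Q\le pY$. Since $pj\le N$, Lemma~\ref{lem.entropy} bounds $Q(T)$ and $\beta(T)$ by $2\Lambda_0Y$. Optimizing $\theta$ in \eqref{eq.Phij} and \eqref{eq.PhiS} yields
\[
\E^\nu\Phi_{[j]}\le2\sqrt{\Lambda_0pj/N}\;Y,\qquad\E^\nu\Phi_S\le2\Lambda_0\sqrt{2\ell/N}\;Y.
\]
Therefore, when $pj+\ell\le N/(64\Lambda_0^2)$,
\[
\log\|\hat F_J\|_{p,2}\le4\Lambda_0\sqrt{\frac{pj+\ell}N}\;Y-\frac12(Y-1)\le\frac12.
\]

\emph{Part 2.} The case $p=1$ is trivial. If $p\ge\frac32$, then $\max(p,2)\le4(p-1)$, and we use part 1 with exponent $\max(p,2)$ and $\ell=0$. So let $1<p<\frac32$ and $\ell=0$. Set $\hat H:=H_N-\E^\nu\Phi_{[N]}$, which is the quantity $\tilde Q$ for $j=0$. By \eqref{eq.monotone} and Lemma~\ref{lem.entropy} in that case, $\hat H\ge0$ and $\beta(T)\le\Lambda_0(1+2\hat H)$. For our given $j$, \eqref{eq.Phij} with $\theta=\frac12$ gives
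\[
\hat H=H_j+\tilde Q-\E^\nu\Phi_{[j]}\ge\frac12H_j-\frac jN\beta(T).
\]
Hence, by \eqref{eq.variational},
\[
\log\|\hat F_j\|_p\le\frac{p-1}pH_j-\hat H\le-\frac13\hat H+\frac{2(p-1)j\Lambda_0}N(1+2\hat H).
\]
This is at most $\frac16$ as soon as $(p-1)j\le N/(12\Lambda_0)$.

\emph{Part 3.} Factor out the stochastic exponential of $2p\sum_a\int v_a\cdot dB_a$ and use Cauchy--Schwarz to get
\[
\E F_N^p\le\Big(\E\exp\Big(2p^2\sum_a\int_0^T|v_a|^2\Big)\Big)^{1/2}.
\]
If $|\Kb|\le1$, then \eqref{eq.hilbert} applies in $L^2([0,T];\R^d)$ with $\eta=T/\log2$. By \eqref{eq.novikov}, the last expectation is thus at most $2$ when $p^2T\le c$. Since $\|F_j\|_p\le\|F_N\|_p$, the proof is complete.\qed

\section{Optimality}\label{s.optimal}

\subsection{The range and the rate}

\begin{proof}[Proof of Theorem~\ref{thm.optimal}, parts 1 and 2]
Here $\rho=1/2\pi$ and $K\rho=0$. The equation for $g=g^1_2$ in \cite[Remark 1.13]{HR} reduces to
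\[
\partial_tg-\Delta g+\rho\,\partial_x\!\int K(x,z)g(y,z)\,dz+\rho\,\partial_y\!\int K(y,z)g(x,z)\,dz=8\rho^2\cos(x-y),
\]
with zero initial data. Its solution is $g=4(e^{2t}-1)\rho^2\cos(x-y)$. For $\psi(x):=\sqrt2\cos x$ we thus have $\int\psi\rho=0$, $\int\psi^2\rho=1$ and $\int\psi^{\otimes2}g^1_2=\sigma$.

Let $\omega^n_r:=\int\psi^{\otimes r}f^n_r$. A term of \eqref{eq.cluster} contributes to this integral only if $n_P\ge1$ for every block $P$, and then $|P|\le n_P+1\le2n_P$. Hence
\begin{equation}\label{eq.omega}
\omega^n_r=0\quad\text{for }r>2n,\qquad\omega^n_{2n}=(2n-1)!!\,\sigma^n,
\end{equation}
the second value coming from the partitions into pairs. Let $\omega_r(N):=\int\psi^{\otimes r}f_{r,N}$. Theorem~\ref{thm.main} with $p=1$, $j=r$ and $n=\lceil r/2\rceil$ gives
\begin{equation}\label{eq.omega-bound}
|\omega_r(N)|\le(C_tr/N)^{r/2},\qquad1\le r\le N.
\end{equation}
The same theorem shows that $N^{r/2}\omega_r(N)$ tends to $(r-1)!!\,\sigma^{r/2}$ for even $r$ and to $0$ for odd $r$.

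We test against $\Psi_\theta:=\prod_{a\le j}(1+\theta\psi(x_a)/\sqrt j)$. Let $p>1$ have conjugate exponent $p'$. For real $\theta$, a Taylor expansion gives
\begin{equation}\label{eq.Psi}
\lim_{j\to\infty}\|\Psi_\theta\|_{L^{p'}(\rho^{\otimes j})}=e^{\theta^2/(2(p-1))}.
\end{equation}

\emph{Part 1.} If $j/N\to\alpha$, then
\[
\int\Psi_\theta f_{j,N}=\sum_{r=0}^j\binom jr\frac{\theta^r}{j^{r/2}}\,\omega_r(N)\longrightarrow\sum_{k\ge0}\frac{(2k-1)!!}{(2k)!}(\theta^2\alpha\sigma)^k=e^{\theta^2\alpha\sigma/2}.
\]
The limit is justified by \eqref{eq.omega-bound}, which bounds the $r$th term by the summable sequence $|\theta|^r(C_tr)^{r/2}/r!$. By H\"older's inequality and \eqref{eq.Psi},
\[
\liminf\|f_{j,N}\|_{L^p_\rho}\ge\exp\Big(\frac{\theta^2}2\Big(\alpha\sigma-\frac1{p-1}\Big)\Big).
\]
Letting $\theta\to\infty$ shows that $\|f_{j,N}\|_{L^p_\rho}\to\infty$. The terms $N^{-k}f^k_j$ stay bounded in $L^p_\rho$ by \eqref{eq.Fn-bound}, so part 1 follows.

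\emph{Part 2.} The limit exists by Theorem~\ref{thm.main} at order $n+1$. Since $f^n_{2n}$ is a marginal of $f^n_j$ for $j\ge2n$, \eqref{eq.omega} shows that the limit is positive. Also by \eqref{eq.omega}, for any complex $\theta$,
\[
j^{-n}\int\Psi_\theta f^n_j=j^{-n}\sum_{r\le2n}\binom jr\frac{\theta^r}{j^{r/2}}\,\omega^n_r\longrightarrow\frac{(\theta^2\sigma/2)^n}{n!}\qquad\text{as }j\to\infty.
\]
If $p\ge\frac32$, take $\theta^2=2n(p-1)$, so that the limit in \eqref{eq.Psi} is $e^n$. If $p<\frac32$, take $\theta^2=-n$, so that $|\Psi_\theta|\le(1+2n/j)^{j/2}\le e^n$. In both cases $|\theta|^2/2\ge np/3$. Since $n!\le e\sqrt n\,(n/e)^n\le(3n/e)^n$, H\"older's inequality gives
\[
\liminf_{j\to\infty}j^{-n}\|f^n_j\|_{L^p_\rho}\ge\frac{(np\sigma/3)^n}{e^n\,n!}\ge\Big(\frac{p\sigma}9\Big)^n.\qedhere
\]
\end{proof}

\subsection{Divergence of the series}

\begin{proof}[Proof of Theorem~\ref{thm.optimal}, part 3]
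Write points of $\T^2$ as $x=(x',x'')$. For $\lambda\in[-1,1]$ let
\[
K(x,y):=(\sin y'+\lambda\cos y'',\,0),\qquad f(x):=\frac{1+\cos x'}{4\pi^2},\qquad c_n(\lambda):=\int e^{\ii x'}f^n_1(1,x)\,dx.
\]
We show that $\limsup_nn^{-1}|c_n(\lambda)|^{1/n}>0$ for almost every $\lambda$.

\emph{Step 1: $c_n$ is a polynomial.} All particles feel the same drift. Thus $X'_{a,N}=\xi_a+\Xi$ with $\xi_a:=X'_{a,N}(0)+\sqrt2W'_a$ and a common shift $\Xi$. The pairs $(\xi_a,X''_{a,N})$ are i.i.d. Set
\[
Z:=\frac1N\sum_be^{\ii\xi_b},\qquad U:=\frac1N\sum_b\cos X''_{b,N},\qquad z(s):=\E Z(s)=\frac12e^{-s}.
\]
Then $w:=e^{\ii\Xi}$ solves
\[
\dot w=\tfrac12(Zw^2-\bar Z)+\ii\lambda Uw,\qquad w(0)=1.
\]
By exchangeability, $\E e^{\ii X'_{1,N}(1)}=\E[Z(1)w(1)]$.

The variable $Z(1)w(1)$ is a bounded function of $\mathcal V:=(Z-z,\,Z(1)-z(1),\,\lambda U)$, which we view in the real Hilbert space $L^2((0,1);\mathbb C)\times\mathbb C\times L^2((0,1);\R)$. This function is real analytic near $0$, by analytic dependence of an ODE on its coefficients. The vector $\mathcal V$ is an average of $N$ bounded, centered, i.i.d.\ vectors. By \eqref{eq.hilbert}, the Taylor expansion to order $2n$ therefore has a remainder with expectation $O(N^{-n-1/2})$.

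The expectation of each Taylor term is a polynomial in $N^{-1}$. For the term of order $2n$, the coefficient of $N^{-n}$ is given by Wick's sum over pairings. Comparing with Theorem~\ref{thm.main}, we conclude that $c_n$ is a polynomial in $\lambda$ of degree at most $2n$. Its $\lambda^{2n}$ coefficient $b_n$ comes only from the term of order $2n$ in $U$.

\emph{Step 2: the leading coefficient.} For $Z=z$ and $\zeta:=\ii\lambda U$, write $w=\sum_{r\ge0}w_r[\zeta]$ with $w_r$ homogeneous of degree $r$ in $\zeta$. Then $w_0=1$ and
\[
\dot w_r=\zeta w_{r-1}+zw_r+\frac z2\sum_{k=1}^{r-1}w_kw_{r-k},\qquad w_r(0)=0,\qquad r\ge1.
\]
So $w_r[\zeta](1)$ is the integral of $\zeta(s_1)\cdots\zeta(s_r)$ against a nonnegative measure on $[0,1]^r$, of mass $w_r[1](1)$. We have $z\ge1/(2e)$ on $[0,1]$ and $w_1[1](s)\ge s$. Keeping only the last sum in the recursion and using $\frac{r-1}{2r-1}\ge\frac13$ for $r\ge2$, we get by induction
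\[
w_r[1](s)\ge(12e)^{1-r}s^{2r-1},\qquad s\in[0,1].
\]
The covariance of $\cos X''_{b,N}$ at times $s,s'\in[0,1]$ is $\frac12e^{-|s-s'|}\ge1/(2e)$. All pairings thus contribute with the same sign $(-1)^n$, and
\[
|b_n|\ge z(1)\,(2n-1)!!\,(2e)^{-n}(12e)^{1-2n}\ge(cn)^n.
\]

\emph{Step 3: choice of $\lambda$.} For every complex $\lambda_0$ we have $\int_{-1}^1\log|\lambda-\lambda_0|\,d\lambda\ge-2$. Factoring $c_n$, we see that the functions $\varphi_n:=\log(n^{-1}|c_n|^{1/n})$ satisfy $\int_{-1}^1\varphi_n\ge2\log c-4$. They are bounded above, uniformly in $n$ and $\lambda$, by \eqref{eq.Fn-bound}. Fatou's lemma gives $\int_{-1}^1\limsup_n\varphi_n>-\infty$, so $\limsup_n\varphi_n>-\infty$ almost everywhere. Since $|c_n(\lambda)|\le\|f^n_1(1)\|_{L^1}$, the proof is complete.
\end{proof}

\section{Extending Theorem~\ref{thm.main} to unbounded interactions}\label{s.extend}

Only Section~\ref{s.hierarchy} needs to be replaced. We first prove a bound with a suboptimal exponent, and then improve it by expanding to higher order.

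\begin{proof}[Proof of the estimate in Theorem~\ref{thm.unbounded}]
Constants now depend on $n$, $p$, $T$, $\tau$ and $\int_0^T\kappa^2$, and on nothing else. Let $\bar p:=\max(p,2)$. By Propositions~\ref{prop.existence} and~\ref{prop.apriori}, there is $R=N/C\le N/2$ such that, for every $k$,
\begin{equation}\label{eq.bounded}
\|\Gamma^k_j(T)\|_{2\bar p}\le C_k\qquad\text{for }j\le2R.
\end{equation}
We claim that, for every $k\ge0$,
\begin{equation}\label{eq.half}
\|\Gamma^k_j(T)\|_2^2\le C_k(j/N)^k\qquad\text{for }1\le j\le2R.
\end{equation}
The case $k=0$ is contained in \eqref{eq.bounded}. Suppose the claim holds for $k-1$. Interpolating with \eqref{eq.bounded}, we find $q>2$, depending only on $k$, such that
\[
\|\Gamma^{k-1}_j(T)\|_q^2\le C_k(j/N)^{k-2}\qquad\text{for }1\le j\le2R.
\]

The proof of \eqref{eq.A}, with all paths integrated out and $r=j$, shows that $j\|(\opA G)_{j,a}\|_2^2\le\kappa^2\|G_{2j}\|_2^2$ for every family $G$. By \eqref{eq.conc}, the $L^2(0,T)$ norm of $\sum_{b\le j}\Kb_{ab}$ is at most $C_s\sqrt j$ in $L^s(\P)$, for every $s<\infty$. The inequalities of H\"older and Doob therefore give, for $j\le R$,
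\[
\sum_{a\le j}\E\int_0^T|(\opL\Gamma^{k-1})_{j,a}|^2\le C_kj^2\big(\|\Gamma^{k-1}_j(T)\|_q^2+\|\Gamma^{k-1}_{2j}(T)\|_2^2\big)\le C_kN^2(j/N)^k.
\]
By \eqref{eq.Gamma} and the It\^o isometry, for $j\le R$,
\[
\|\Gamma^k_j(t)\|_2^2\le2\int_0^t\kappa(s)^2\|\Gamma^k_{2j}(s)\|_2^2\,ds+C_k(j/N)^k.
\]
For $R<j\le2R$ we use \eqref{eq.bounded} instead. It follows that $\Theta(t):=\max_{1\le j\le2R}(N/j)^k\|\Gamma^k_j(t)\|_2^2$ satisfies $\Theta(t)\le C_k+2^{k+1}\int_0^t\kappa^2\Theta$. Gr\"onwall's inequality proves \eqref{eq.half}.

Now interpolate \eqref{eq.half} with \eqref{eq.bounded}. For some $k\ge n$ depending only on $n$ and $p$, this gives $\|\Gamma^k_j(T)\|_{\bar p}\le C(j/N)^n$ for $j\le2R$. The difference $\Gamma^n_j-\Gamma^k_j=\sum_{n\le i<k}N^{-i}F^i_j$ obeys the same bound, by Proposition~\ref{prop.existence}. This proves the path-space estimate for $j\le2R$.

For $j>2R$, the ratio $j/N$ is bounded below, and it suffices to show $\|\Gamma^n_j(T)\|_p\le C$. This follows from Proposition~\ref{prop.existence} and part 2 of Proposition~\ref{prop.apriori}, under \eqref{eq.range} with $\Lambda=256\Lambda_0^2$. Since $\Gamma^n_j$ is a martingale, \eqref{eq.project} gives the result for all $t\le T$.
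\end{proof}

\begin{proof}[Verification of Assumption~\ref{ass} in cases (a) and (b)]
In case (a), let $q'$ be the conjugate exponent of $q$. H\"older's inequality and the mild form of the equation for $\rho$ give
\[
\|K\rho(t)\|_{L^\infty}\le C\big(1+\|\rho(t)\|_{L^{q'}}\big),\qquad\|\rho(t)\|_{L^{q'}}\le\|f\|_{L^{q'}}+C\int_0^t(t-s)^{-\frac12-\frac d{2q}}\|K\rho(s)\|_{L^\infty}\,ds.
\]
The singularity is integrable because $q>d$. Picard iteration in $L^1\cap L^{q'}$ and Gr\"onwall's inequality thus give a solution on $[0,T]$, with $K\rho$ bounded in terms of $h$, $f$ and $T$ only. A diffusion with bounded drift has transition densities at most $C(t-s)^{-d/2}$ for $0\le s<t\le T$ \cite{Aronson}. Since $q>2$, H\"older's inequality gives, for every $x$,
\[
\E\big[|\Kb_t(x,X(t))|^2\,\big|\,\F_s\big]\le C(t-s)^{-d/q}.
\]
Taking $s=0$ shows that $\kappa^2$ is integrable. Khasminskii's lemma \cite{Kha} states that $\E\exp\int_IV\le2$ whenever $V\ge0$ is adapted and $\E[\int_s^{\sup I}V\mid\F_s]\le\frac12$ for all $s\in I$. This gives the exponential bound for deterministic paths $y$. The case $y=X$ is immediate, since $|K(x,x)|\le h(0)$.

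In case (b), equation \eqref{eq.MV} is well posed and $|\Kb_t(x,y)|\le C(|y|+\E|X(t)|)$. The drift has linear growth, so $\sup_{t\le T}\E e^{c'|X(t)|^2}<\infty$ for some $c'>0$. Hence $\kappa$ is bounded, and Jensen's inequality in time gives the exponential bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.cluster}]
Let $j\ge2$. The bounded kernels $K^{(r)}:=K\mathbf 1_{\{|K|\le r\}}$ satisfy (a) with the same $h$. So Proposition~\ref{prop.existence} and Theorem~\ref{thm.unbounded} hold for them with constants independent of $r$. Insert the expansions with $p=1$ and $n=j-1$ into the definition of the cluster function $g^{(r)}_{j,N}$. By \eqref{eq.cluster} and M\"obius inversion, the coefficient of $N^{-k}$ is the function $g^k_j$ associated with $K^{(r)}$, which vanishes for $k<j-1$. Thus $\|g^{(r)}_{j,N}(t)\|_{L^1}\le C_{j,T}N^{1-j}$, uniformly in $r$.

Finally, fix $N$. Relative to $\P$, the law of the truncated system has density \eqref{eq.girsanov} with $v_a$ replaced by $v_a+\frac1{\sqrt2N}\sum_b(K^{(r)}-K)(X_a,X_b)$. By dominated convergence, these drifts converge to $v_a$ in $L^2(0,T)$ almost surely. The densities therefore converge to $F_N$ in probability, and in $L^1$ by Scheff\'e's lemma. Hence $g^{(r)}_{j,N}\to g_{j,N}$ in $L^1$, and the bound passes to the limit.
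\end{proof}

\end{document}
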